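\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathrm{C}^*}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\hAF}{\mathrm{hat}}
\newcommand{\ha}{\mathrm{ha}}
\newcommand{\hcpa}{\mathrm{hcpa}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dr}{\mathrm{dr}}
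\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Brown--Voiculescu entropy with and without colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether the approximations that define Brown--Voiculescu entropy can be made decomposable without changing the exponential growth of their ranks. For endomorphisms of unital Kirchberg algebras they can: the coloured entropy of Jacelon and Neagu equals the Brown--Voiculescu entropy. For automorphisms of stably finite classifiable $\C$-algebras, the Brown--Voiculescu, coloured and contractive coloured entropies take every triple of values $0\le h_1\le h_2\le h_3\le\infty$. We also compare the approximation entropies that Voiculescu introduced in 1995. The two measure-theoretic ones agree on the hyperfinite $\mathrm{II}_1$ factor, whereas every infinite-dimensional UHF-algebra has an automorphism for which the two topological ones are $0$ and $\infty$.
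\end{abstract}

\maketitle

\section*{Introduction}

A nuclear $\C$-algebra can be approximated by matrices, and an endomorphism $\alpha$ may force these matrices to grow as they are asked to approximate longer and longer orbit segments $\cF\cup\alpha(\cF)\cup\dots\cup\alpha^{n-1}(\cF)$. Voiculescu \cite{Vo95} turned this growth into a family of dynamical invariants. Approximation by completely positive (cp) maps gives the entropy $\h$, later extended by Brown \cite{Br99}, and its von Neumann algebraic companion $\hcpa$. Approximation by finite-dimensional subalgebras gives $\hAF$ for AF-algebras and $\ha$ for hyperfinite von Neumann algebras.

Some of the central theorems about amenable operator algebras upgrade cp approximations to more rigid ones. Connes' theorem \cite{Co76} upgrades them to subalgebras. The computation of the nuclear dimension of Kirchberg algebras \cite{MS14,RSS15,BBSTW19} upgrades them to sums of two order zero maps, as does its stably finite counterpart \cite{BBSTW19,CETWW21}. Entropy asks what such an upgrade costs. In this spirit, Jacelon and Neagu \cite{JN25} defined the coloured entropy $\h_\nuc$ and the contractive coloured entropy $\h_\dr$, using the approximations that witness nuclear dimension \cite{WZ10} and decomposition rank \cite{KW04}. They proved that $\h\le\h_\nuc\le\h_\dr$, with equality for finite-dimensional compact metric spaces and for noncommutative Bernoulli shifts, and that $\h=\h_\nuc$ for the canonical endomorphisms of Cuntz algebras. The first of their open questions is whether either inequality can be strict for an algebra of finite decomposition rank.

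We begin with the purely infinite case, in which colours turn out to be free.

\begin{main}\label{thm:A}
If $\alpha$ is an endomorphism of a unital Kirchberg algebra, then $\h_\nuc(\alpha)=\h(\alpha)$.
\end{main}

Behind this lies a quantitative form of the fact that Kirchberg algebras have nuclear dimension one (Theorem~\ref{thm:Kirchberg}). A cp approximation of a finite set $\cF$ can be replaced by a two-coloured one at the cost of multiplying the rank by a polynomial in $|\cF|$, and the loss of accuracy depends on neither $\cF$ nor the algebra. This also answers the second question of \cite{JN25}, on Cuntz--Krieger algebras, and the third, on crossed products, for Kirchberg algebras (Corollaries~\ref{cor:CK} and~\ref{cor:crossed}).

The stably finite case is as different as it could be. As usual, `classifiable' means simple, separable, unital, nuclear, $\Z$-stable and satisfying the UCT.

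\begin{main}\label{thm:B}
For all $0\le h_1\le h_2\le h_3\le\infty$, there are a classifiable $\C$-algebra $A$ of decomposition rank one and an automorphism $\alpha$ of $A$ with
\[
\h(\alpha)=h_1,\qquad \h_\nuc(\alpha)=h_2,\qquad \h_\dr(\alpha)=h_3.
\]
The last two values do not change if any fixed larger number of colours is allowed.
\end{main}

This answers the first question of \cite{JN25}. The two gaps have different causes. The gap between $\h_\nuc$ and $\h_\dr$ is $K$-theoretic: an approximately multiplicative map must respect equations between ranks of projections, and a short list of such equations can have only very large solutions. The gap between $\h$ and $\h_\nuc$ is tracial: a single small cp approximation can serve a large family of traces, each of which needs its own order zero summand.

The same construction separates Voiculescu's two topological entropies. He showed that $\h\le\hAF$ \cite[Proposition 4.5]{Vo95}, and we know of no earlier example of strict inequality.

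\begin{main}\label{thm:C}
Every infinite-dimensional UHF-algebra has an automorphism $\alpha$ with $\h(\alpha)=0$ and $\hAF(\alpha)=\infty$. Moreover, every pair $0\le h_1\le h_3\le\infty$ occurs as $(\h(\alpha),\hAF(\alpha))$ for an automorphism of a simple, unital AF-algebra.
\end{main}

A variant of this example shows that the variational formula \cite[Theorem A]{JN25} does not hold as stated (Remark~\ref{rmk:variational}). We make no use of that formula.

Finally, neither obstruction is present in a $\mathrm{II}_1$ factor, and there we obtain a quantitative form of Connes' theorem (Theorem~\ref{thm:Connes}). Its consequence for entropy is the following.

\begin{main}\label{thm:D}
If $\alpha$ is an automorphism of the hyperfinite $\mathrm{II}_1$ factor $(\R,\tau)$, then $\ha_\tau(\alpha)=\hcpa_\tau(\alpha)$.
\end{main}

\subsection*{Organisation}
Definitions and elementary facts are collected in Section~\ref{sect:prelim}, and Theorem~\ref{thm:A} is proved in Section~\ref{sect:infinite}. Section~\ref{sect:obstructions} exhibits the two obstructions inside finite-dimensional algebras. Section~\ref{sect:finite} builds them into automorphisms of simple algebras, giving Theorems~\ref{thm:B} and~\ref{thm:C}. Theorem~\ref{thm:D} occupies Section~\ref{sect:measure}, and Section~\ref{sect:questions} records what remains open.

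\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}
\begin{itemize}
\item We abbreviate contractive cp to cpc and unital cp to ucp. Traces are tracial states, except for the unnormalised trace $\Tr$ on $\M_n$.
\item The \emph{blocks} of a finite-dimensional $\C$-algebra are its simple summands, and its \emph{rank} is the sum of their matrix sizes.
\item For a set $\cF$ in a $\C$-algebra, $\cF^{(2)}=\cF\cup\{a^2\mid a\in\cF\}$.
\item Constants implicit in $O(\cdot)$ are absolute unless a subscript indicates otherwise.
\item We put $g(t)=\cos(\pi t/2)$ for $|t|<1$ and $g(t)=0$ otherwise. The curve $t\mapsto(g(t-j))_{j\in\zz}$ runs in the unit sphere of $\ell^2$ at speed $\pi/2$, so
\begin{equation}\label{eq:cos}
\sum_j g(t-j)^2=1,\qquad 1-2|t-t'|^2\le\sum_j g(t-j)g(t'-j)\le1 .
\end{equation}
\end{itemize}

\subsection{Approximation ranks and entropy}

A cp map has \emph{order zero} if it preserves orthogonality of positive elements. We use the following facts from \cite{WZ09}. Matrix amplifications of order zero maps have order zero. If $\varphi\colon\M_n\to A$ has order zero, then $\|\varphi(x)\|=\|\varphi\|\|x\|$, and $\tau\circ\varphi$ is a multiple of $\Tr$ for every trace $\tau$ on $A$.

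\begin{defn}[cf.\ \cite{Vo95,JN25}]
A \emph{system} for a $\C$-algebra $A$ is a triple $(F,\psi,\varphi)$ with $F$ finite dimensional, $\psi\colon A\to F$ cpc and $\varphi\colon F\to A$ cp. It has
\begin{itemize}
\item \emph{type $\cp$} if $\varphi$ is contractive;
\item \emph{type $(\nuc,d)$} if $F=F^{(0)}\oplus\dots\oplus F^{(d)}$ and $\varphi$ is cpc order zero on each $F^{(i)}$;
\item \emph{type $(\dr,d)$} if it has both of these types.
\end{itemize}
Its \emph{error} on a finite set $\cF$ is $\max_{a\in\cF}\|\varphi\psi(a)-a\|$. For a type $\kappa$, let $r_\kappa(\cF,\eps)$ be the least rank of $F$ in a system of type $\kappa$ with error at most $\eps$ on $\cF$. For an endomorphism (or a ucp map) $\alpha$, set
\[
\h_\kappa(\alpha)=\sup_{\cF,\eps}\ \limsup_{n\to\infty}\frac1n\log r_\kappa\Big(\bigcup_{j=0}^{n-1}\alpha^j(\cF),\eps\Big).
\]
For nuclear $A$, we then have $\h=\h_\cp$, while $\h_\nuc=\h_{\nuc,d}$ with $d=\dim_\nuc(A)$, and $\h_\dr=\h_{\dr,d}$ with $d=\dr(A)$.
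\end{defn}

The quantities $\h_{\nuc,d}$ and $\h_{\dr,d}$ decrease with $d$. For unital $A$, the proof of \cite[Proposition 2.3]{JN25} compares the ranks one finite set at a time and gives
\begin{equation}\label{eq:ineq}
\h\le\h_{\nuc,d}\le\h_{\dr,d}\qquad(d\ge0).
\end{equation}
On a unital AF-algebra, $\hAF$ is defined in the same way from the least rank of a finite-dimensional subalgebra that contains $\cF$ up to $\eps$, and $\hAF=\h_{\dr,0}$ by \cite[Proposition 2.4]{JN25}. The entropy $\h$ does not increase on passing to an invariant subalgebra \cite[Proposition 2.1]{Br99}.

\begin{lemma}\label{lem:perm}
Let $\kappa$ be any type.
\begin{enumerate}
\item If $A$ is the closure of an increasing union of $\alpha$-invariant $\C$-subalgebras $A_j$, then $\h_\kappa(\alpha)\le\sup_j\h_\kappa(\alpha|_{A_j})$.
\item $\h_\kappa(\alpha\oplus\beta)\le\max\{\h_\kappa(\alpha),\h_\kappa(\beta)\}$.
\item $\h_\kappa(\Ad_w\otimes\alpha)\le\h_\kappa(\alpha)$ for every unitary $w\in\M_n$.
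\end{enumerate}
\end{lemma}

\begin{proof}
Since $\|\varphi\psi\|$ is bounded in terms of $\kappa$, it is enough to let $\cF$ range over the finite subsets of any set with dense linear span. For (i), extend the downward maps by Arveson's theorem. For (ii), take direct sums of systems, and for (iii), tensor them with $\id_{\M_n}$.
\end{proof}

For a cpc map $\Theta$ and a self-adjoint $x$, Stinespring's theorem gives
\begin{equation}\label{eq:mult}
\|\Theta(xz)-\Theta(x)\Theta(z)\|\le\|\Theta(x^2)-\Theta(x)^2\|^{1/2}\|z\|.
\end{equation}
Applying this repeatedly to $\varphi\psi/(1+\eps)$ proves the following.

\begin{lemma}\label{lem:words}
Let $\cF$ be a finite set of self-adjoint contractions and let $\eps\le1$. If a system has $\|\varphi\psi\|\le1+\eps$ and error at most $\eps$ on $\cF^{(2)}$, then it has error $O(R\sqrt\eps)$ on products of at most $R$ elements of $\cF$.
\end{lemma}

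\section{The purely infinite case}\label{sect:infinite}

In this section, we prove Theorem~\ref{thm:A} by way of the following estimate.

\begin{theorem}\label{thm:Kirchberg}
For every $\eps>0$, there are $\delta>0$ and $L\in\mathbb N$ such that, for every unital Kirchberg algebra $A$ and every finite set $\cF\subseteq A$ of self-adjoint contractions with $1\in\cF$,
\[
r_{\nuc,1}(\cF,\eps)\le 2|\cF|^L\,r_\cp(\cF^{(2)},\delta).
\]
\end{theorem}

The outline is that of \cite{MS14,BBSTW19,BGSW22}: we write $1\otimes a$ as a sum of two cones, and use the quasidiagonality of cones \cite{Vo91a}. Those papers then apply a uniqueness theorem, which gives no control of the rank. We replace it by an explicit unitary, whose error does not depend on the number of elements it has to move.

We need the following standard facts, for which see \cite{Cu81,KP00,Ro02}. In a unital, simple, purely infinite $\C$-algebra $B$, nonzero projections with the same $K_0$-class are equivalent, and each has proper nonzero subprojections of every class. Such a $B$ has real rank zero. We have $\cO_2\otimes\cO_2\cong\cO_2\otimes\M_n\cong\cO_2$. If $A$ is a unital Kirchberg algebra, then $a\mapsto1\otimes a$ is a pointwise limit of isomorphisms $A\to\cO_\infty\otimes A$. Lastly, we use \emph{Kirchberg's dilation lemma} (\cite[Proposition 1.7]{KP00}, combined with Arveson's theorem): if $D\subseteq B$ is a nuclear unital subalgebra, then every ucp map $D\to B$ is a pointwise limit of maps $z\mapsto s^*zs$ with $s\in B$ an isometry.

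The first lemma is a uniform version of the decomposition trick that Cuntz used for projections in \cite{Cu81}.

\begin{lemma}\label{lem:swindle}
Let $(x_i)$ and $(y_i)$ be families of self-adjoint elements of a unital $\C$-algebra $B$. Suppose that $s,s'\in B$ are isometries with $\|sx_i-y_is\|\le\gamma$ and $\|s'y_i-x_is'\|\le\gamma$ for all $i$. Then there is a unitary $w\in\cO_2\otimes B$ with $\|w(1\otimes x_i)w^*-1\otimes y_i\|\le10\gamma$ for all $i$.
\end{lemma}

\begin{proof}
Let $v_1,v_2$ be the generators of $\cO_2$, and put
\[
r_1=v_1\otimes s,\qquad r_2=v_2\otimes ss^*+1\otimes(1-ss^*).
\]
These are isometries with $r_1r_1^*+r_2r_2^*=1$. Identify $B$ with $1\otimes B$. Then $\|r_1x_i-y_ir_1\|\le\gamma$, and $\|[r_2,y_i]\|\le4\gamma$ because $\|[ss^*,y_i]\|\le2\gamma$. Define $r_1',r_2'$ in the same way from $s'$, so that $\|r_1'y_i-x_ir_1'\|\le\gamma$ and $\|[r_2',x_i]\|\le4\gamma$. The unitary $w=r_1r_2'^*+r_2r_1'^*$ satisfies $\|wx_i-y_iw\|\le10\gamma$.
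\end{proof}

\begin{lemma}\label{lem:twocones}
Let $k\in\cO_2$ be positive with spectrum $[0,1]$, and let $M\in\mathbb N$. There are $^*$-homomorphisms $\sigma_0,\sigma_1\colon\cO_2\to\cO_\infty$ with $\|\sigma_0(k)+\sigma_1(k)-1\|\le3/M$.
\end{lemma}

\begin{proof}
By real rank zero, there are nonzero projections $p_0,\dots,p_M$ with sum $1$ such that $k'=\sum_l(l/M)p_l$ is within $1/M$ of $k$. Write $1_{\cO_\infty}$ as a sum of nonzero projections $q_0,\dots,q_{2M+2}$ with $[q_i]=(-1)^i[1]$. A sum of two consecutive $q_i$ has class zero. Hence there are $^*$-homomorphisms with
\[
\sigma_0(p_l)=q_{2l+1}+q_{2l+2},\qquad\sigma_1(p_l)=q_{2(M-l)}+q_{2(M-l)+1}\qquad(0\le l\le M).
\]
The element $\sigma_0(k')+\sigma_1(k')$ equals $1$ or $1-1/M$ on each $q_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kirchberg}]
We use three parameters $M$, $L$ and $\delta$. The notation $x\approx y$ means that $\|x-y\|$ is bounded by a quantity that depends only on these parameters, and that can be made arbitrarily small by choosing first $M$ large, and then $L$ large and $\delta$ small.

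Take a system $(F,\psi,\varphi)$ of type $\cp$ and rank $N$ with error at most $\delta$ on $\cF^{(2)}$. Embedding $F$ in $\M_N$ and using a conditional expectation, we may assume that $F=\M_N$. Represent $A$ unitally on a Hilbert space $H$ so that $\psi(a)=V^*aV$ for a contraction $V\colon\mathbb C^N\to H$. Put $H_0=V\mathbb C^N$ and $H_{l+1}=\mathrm{span}(\cF H_l)$. Let $P_l$ be the projection onto $H_l$, and set
\[
f=\frac1L\sum_{l=0}^{L-1}P_l,\qquad P=P_{L-1},\qquad\M_{N'}=\mathcal B(PH).
\]
Then $fV=V$ and $N'\le|\cF|^LN$. For $a\in\cF$, we have $(1-P_l)aP_l=(P_{l+1}-P_l)a(P_l-P_{l-1})$, where $P_{-1}=0$. The sum of these operators is a contraction, so $\|[f,a]\|\le2/L$. Define a cpc map $\tilde\psi\colon A\to\M_{N'}$ by $\tilde\psi(a)=f^{1/2}af^{1/2}$.

Let $B=\cO_2\otimes A$, and fix a positive $k\in\cO_2$ with spectrum $[0,1]$. Identify $D_1=C([0,1],A)$ with $\C(1,k)\otimes A\subseteq B$. Embed $D_2=C([0,1],\M_{N'})$ unitally in $\cO_2\otimes\M_{N'}\cong\cO_2$, and so in $B$. For $a\in\cF$, define $x_a\in D_1$ and $y_a\in D_2$ by
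\[
x_a(t)=ta,\qquad y_a(t)=t\tilde\psi(a).
\]
We will show that each of these families dilates to the other.

With $g_l(t)=g(Mt-l)$, define a ucp map $\Psi\colon D_1\to D_2$ by
\[
\Psi(z)(t)=\sum_{l=0}^MPg_l(tf)\,z(l/M)\,g_l(tf)P.
\]
For fixed $M$, polynomial approximation shows that $\|[g_l(tf),a]\|\to0$ as $L\to\infty$, uniformly in all the other data. Also, $|\sum_l(l/M)^rg_l(t)^2-t^r|\le2/M$ for $r=1,2$ and $t\in[0,1]$. It follows that
\[
\Psi(x_a^r)(t)\approx P(tf)^ra^rP\approx y_a(t)^r\qquad(r=1,2).
\]
In the other direction, define $\Phi_0\colon D_2\to D_1$ by $\Phi_0(z)(t)=\varphi(V^*z(t)V)$. Since $fV=V$, we have $\Phi_0(y_a)(t)=t\varphi\psi(a)$, so $\Phi_0(y_a)\approx x_a$. Furthermore,
\[
\Phi_0(y_a^2)(t)=t^2\varphi(V^*afaV)\le t^2\varphi\psi(a^2)\le x_a(t)^2+\delta .
\]
As $\|\Phi_0(1)-1\|\le\delta$, adding $\rho(\cdot)(1-\Phi_0(1))$ for a state $\rho$ gives a ucp map $\Phi$ within $\delta$ of $\Phi_0$.

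Kirchberg's dilation lemma provides isometries $s,s'\in B$ with $s^*y_a^rs\approx\Phi(y_a^r)$ and $s'^*x_a^rs'\approx\Psi(x_a^r)$ for $a\in\cF$ and $r=1,2$. Expanding
\[
(y_as-sx_a)^*(y_as-sx_a)=s^*y_a^2s-(s^*y_as)x_a-x_a(s^*y_as)+x_a^2
\]
shows that $y_as\approx sx_a$. In the same way, $x_as'\approx s'y_a$. By Lemma~\ref{lem:swindle}, there is a unitary $w\in\cO_2\otimes\cO_2\otimes A$ with $w^*(1\otimes y_a)w\approx1\otimes k\otimes a$ for all $a\in\cF$.

The map that sends $z\in\M_{N'}$ to the function $t\mapsto tz$ in $D_2$ is cpc order zero. Composing it with $y\mapsto w^*(1\otimes y)w$, we obtain a cpc order zero map
\[
\eta\colon\M_{N'}\to(\cO_2\otimes\cO_2)\otimes A\quad\text{with}\quad\eta\tilde\psi(a)\approx(1\otimes k)\otimes a\quad(a\in\cF).
\]
Apply Lemma~\ref{lem:twocones} to $1\otimes k\in\cO_2\otimes\cO_2\cong\cO_2$, and choose an isomorphism $\Xi\colon\cO_\infty\otimes A\to A$ with $\Xi(1\otimes a)\approx a$ for $a\in\cF$. The maps $\varphi^{(i)}=\Xi\circ(\sigma_i\otimes\id)\circ\eta$ are cpc order zero, and
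\[
\varphi^{(0)}\tilde\psi(a)+\varphi^{(1)}\tilde\psi(a)\approx a\qquad(a\in\cF).
\]
This is a system of type $(\nuc,1)$ and rank $2N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\cF$ be a finite set of self-adjoint contractions and let $\eps>0$. Since $\alpha^j(a)^2=\alpha^j(a^2)$, Theorem~\ref{thm:Kirchberg} gives
\[
r_{\nuc,1}\Big(\bigcup_{j<n}\alpha^j(\cF),\eps\Big)\le2(n|\cF|+1)^L\,r_\cp\Big(\bigcup_{j<n}\alpha^j(\cF^{(2)}\cup\{1\}),\delta\Big),
\]
with $L$ and $\delta$ independent of $n$. Hence $\h_{\nuc,1}(\alpha)\le\h(\alpha)$. Kirchberg algebras have nuclear dimension one, so \eqref{eq:ineq} completes the proof.
\end{proof}

\begin{cor}\label{cor:CK}
Let $\Lambda$ be an irreducible $\{0,1\}$-matrix that is not a permutation matrix, and let $\theta(a)=\sum_is_ias_i^*$ be the canonical ucp map of the Cuntz--Krieger algebra $\cO_\Lambda$. Then $\h_\nuc(\theta)$ is the logarithm of the spectral radius of $\Lambda$.
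\end{cor}

\begin{proof}
The algebra $\cO_\Lambda$ is a unital Kirchberg algebra, and $\h(\theta)$ has the stated value by \cite{BG00}. Any $b$ in the range of $\theta$ commutes with each $s_is_i^*$, and therefore with each $s_i^*s_i$. Thus $\theta(b)^2=\theta(b^2)$, and so $\theta^j(a)^2=\theta^{j-1}(\theta(a)^2)$ for $j\ge1$. The proof of Theorem~\ref{thm:A} now applies, once the elements $\theta(a)^2$, $a\in\cF$, are added to $\cF^{(2)}$.
\end{proof}

\begin{cor}\label{cor:crossed}
Let $\alpha$ be an outer action of a countable abelian group $G$ on a unital Kirchberg algebra $A$, and let $\lambda_t\in A\rtimes_\alpha G$ be the unitary implementing $\alpha_t$. Then $\h_\nuc(\Ad_{\lambda_t})=\h_\nuc(\alpha_t)$.
\end{cor}

\begin{proof}
The crossed product is again a unital Kirchberg algebra \cite{KK97}, and $\h(\Ad_{\lambda_t})=\h(\alpha_t)$ by \cite[Theorem 3.5]{Br99}. Apply Theorem~\ref{thm:A} to both sides.
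\end{proof}

\section{Two finite-dimensional obstructions}\label{sect:obstructions}

A \emph{model} is a triple $(D,\cP,\cQ)$, where $D$ is a finite-dimensional $\C$-algebra and $\cP$ and $\cQ$ are finite sets of projections in $D$. We call the elements of $\cP\cup\cQ$ the \emph{generators}. In our models, each of the two sets generates a small algebra, and the difficulty lies in approximating both at once. The lower bounds will hold in ambient $\C$-algebras $A\supseteq D$, where the inclusion need not be unital.

\subsection{Binary trees}

Let $N=r^2-1$ with $r\ge2$, and let $D=\mathcal B(\ell^2W)$, where $W$ is the set of binary words of length at most $N$. Let $e_\ell$ be the projection onto the words of length $\ell$. For $\ell<N$ and $i\in\{0,1\}$, let $v_{\ell,i}$ be the partial isometry that appends the letter $i$ to words of length $\ell$. Thus
\begin{equation}\label{eq:tree}
v_{\ell,i}^*v_{\ell,i'}=\delta_{i,i'}e_\ell,\qquad v_{\ell,0}v_{\ell,0}^*+v_{\ell,1}v_{\ell,1}^*=e_{\ell+1}.
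\end{equation}
For $c,i\in\{0,1\}$, put $w=\sum_{\ell\equiv c\ (2)}v_{\ell,i}$ and $p_{c,i}=\frac12(w^*w+ww^*+w+w^*)$, which is a projection. Let $\cQ=\{p_{1,0},p_{1,1}\}$. Let $\cP$ consist of $p_{0,0}$, $p_{0,1}$ and the $2r$ projections
\[
\sum_{\ell\equiv j\ (r)}e_\ell,\qquad\sum_{\lfloor\ell/r\rfloor=j}e_\ell\qquad(0\le j<r).
\]
Each $e_\ell$ is a product of two generators, and $v_{\ell,i}=2e_{\ell+1}p_{c,i}e_\ell$ when $\ell\equiv c$. The elements $e_\ell$, together with the $v_{\ell,i}$ for $\ell$ of one parity, generate a direct sum of copies of $\M_3$ and $\mathbb C$. Hence
\begin{equation}\label{eq:treesize}
|\cP|+|\cQ|=2r+4,\qquad\rk\C(1,\cP),\ \rk\C(1,\cQ)\le3r^2,\qquad\rk D<2^{N+1}.
\end{equation}

\begin{prop}\label{prop:tree}
The tree models have the following properties.
\begin{enumerate}
\item There is a system of type $(\nuc,1)$ for $D$ with $\varphi\psi(1)=1$ and $\log\rk F=O(\log N)$, whose error on the generators tends to zero as $N\to\infty$.
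\item For every $d$, there is $\eps_d>0$, independent of $N$, such that $r_{\dr,d}(\cP\cup\cQ,\eps_d)\ge2^N$ in every $\C$-algebra $A\supseteq D$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We use overlapping windows, as Winter and Zacharias do for Cuntz algebras in \cite{WZ10}. Let $M=\lceil\log N\rceil$ and $G_j=\sum_\ell g(\ell/M-j)e_\ell$, keeping only the nonzero $G_j$. Cut each word in the support of $G_j$ after its first $\max\{0,(j-1)M\}$ letters. This writes the range of $G_j$ as the tensor product of a space of prefixes and a space $H_j$ of suffixes, with $\dim H_j\le4^M$. Let $F_j=1\otimes\mathcal B(H_j)\subseteq D$, and let $E_j$ be a conditional expectation onto $F_j$ from the corner of $D$ that supports it. Set
\[
F=\bigoplus_jF_j,\qquad\psi(x)=(E_j(G_jxG_j))_j,\qquad\varphi((z_j)_j)=\sum_jz_j.
\]
The $F_j$ with $j$ of a given parity are pairwise orthogonal, so this system has type $(\nuc,1)$.

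Let $x$ be a generator or a linear combination of the $e_\ell$. Then $x$ involves only the length and the last letter of a word, and suffixes are nonempty whenever prefixes are. Hence $G_jxG_j\in F_j$, and $\varphi\psi(x)=\sum_jG_jxG_j$. By \eqref{eq:cos}, this operation fixes each $e_\ell xe_\ell$ and multiplies each $e_{\ell\pm1}xe_\ell$ by $1-O(M^{-2})$. The error is therefore $O(M^{-2})$.

(ii) We isolate one approximately multiplicative block, following the idea of \cite[Proposition 5.1]{KW04}. Take a system of type $(\dr,d)$ with small error $\eps$ on the generators. By Lemma~\ref{lem:words}, $\|\varphi\psi(e_0)\|\ge1/2$. Blocks of the same colour have orthogonal images, so the components $\psi_*,\varphi_*$ of the maps on some block satisfy
\[
\|\varphi_*\|\,\|\psi_*(e_0)\|\ge\frac1{2d+2}.
\]
Since $\varphi$ is cpc, every generator $p$ satisfies
\[
0\le\varphi_*\big(\psi_*(p)-\psi_*(p)^2\big)\le\varphi\big(\psi(p)-\psi(p)^2\big)\le\varphi\psi(p)-\varphi\psi(p)^2\le3\eps.
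\]
Hence $\|\psi_*(p)-\psi_*(p)^2\|\le6(d+1)\eps$. By \eqref{eq:mult}, $\psi_*$ is multiplicative up to $O_d(\sqrt\eps)$ on products of at most ten generators. So each $\psi_*(e_\ell)$ is within $O_d(\sqrt\eps)$ of a projection, say of rank $n_\ell$, and the relations \eqref{eq:tree} hold for the images under $\psi_*$ up to $O_d(\sqrt\eps)$. If $\eps$ is small enough in terms of $d$, then $n_0\ge1$, and the row $(\psi_*(v_{\ell,0}),\psi_*(v_{\ell,1}))$ shows that $n_{\ell+1}=2n_\ell$. Thus the block has size at least $n_N\ge2^N$.
\end{proof}

\subsection{Hamming graphs}

Let $s$ be large, and put $G=(\zz/2)^s$, $q=2^s$ and $X=G^s$. Write $[s]=\{1,\dots,s\}$. To a function $y\colon[s]\times G\to\{\pm1\}$, we associate the functions
\[
\theta_y(x)=\frac4{\sqrt s}\sum_{l=1}^sy(l,x_l),\qquad u_y(x)=e^{i\theta_y(x)}\qquad(x\in X).
\]
Changing one coordinate of $x$ changes $\theta_y(x)$ by at most $8/\sqrt s$. The next lemma says that these slowly varying functions are nevertheless very diverse.

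Call $c\in\ell^1(X)$ \emph{spread} if $\|c\|_1\le1$ and there is a set $H\subseteq[s]\times G$ such that
\begin{itemize}
\item $\sum_{x:\,x_l=z}|c(x)|\le2/q$ for every $(l,z)\in H$, and
\item every $x$ in the support of $c$ has $(l,x_l)\in H$ for at least $s/2$ values of $l$.
\end{itemize}
We write $c(u_y)=\sum_xc(x)u_y(x)$.

\begin{lemma}\label{lem:random}
If $s$ is large enough and $\log m\le s^{21}$, then there is a family $Y$ of $m$ functions $y$ such that, for every spread $c$, fewer than $|X|$ members of $Y$ satisfy $\re c(u_y)\ge1/2$.
\end{lemma}

\begin{proof}
Fix a spread $c$, choose $y$ uniformly at random, and condition on its values outside $H$. For $x$ in the support of $c$, the mean of $u_y(x)$ has modulus at most $\cos(4/\sqrt s)^{s/2}\le e^{-4}$. Changing one value of $y$ on $H$ changes $c(u_y)$ by at most $16/(q\sqrt s)$, and the squares of these bounds sum to at most $256/q$. The bounded differences inequality \cite{McD89} gives
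\[
\mathbb P\big(\re c(u_y)\ge\tfrac14\big)\le\exp\big(-2(\tfrac14-e^{-4})^2q/256\big)\le e^{-q/3000}.
\]
By volume comparison, the spread vectors contain a $\frac14$-dense subset with at most $9^{2|X|}$ elements. Choose the $m$ members of $Y$ independently. The probability that some $c$ in this subset has $\re c(u_y)\ge1/4$ for at least $|X|$ members is at most $(81me^{-q/3000})^{|X|}$. This is less than $1$ for large $s$.
\end{proof}

We also use the following simple case of the Alon--Roichman theorem \cite{AR94}. By Hoeffding's inequality and a union bound, a group $\Gamma\cong(\zz/2)^t$ contains a list of $6t$ elements on which every nontrivial character has average at most $1/2$. We call this a \emph{test list}. By decomposing into characters, we see that a vector in a unitary representation of $\Gamma$ that is moved by at most $\eta$ by each element of the list lies within $\eta$ of a $\Gamma$-fixed vector.

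Fix $Y$ as in Lemma~\ref{lem:random}. Let $M=\lceil s^{1/4}\rceil$, and let $Y'$ be the disjoint union of $Y$ and $\zz/M$. For $j\in\zz/M$, let $\theta_j$ be the constant function $2\pi j/M$ on $X$, taken modulo $2\pi$. Set
\[
D=C(Y')\otimes\mathcal B(\ell^2X)\otimes\M_2.
\]
For $y\in Y$, let $\tr_y$ be the trace on $D$ given by evaluation at $y$ followed by the normalised trace. Regard $\theta(y,x)=\theta_y(x)$ as a function on $Y'\times X$. With $\sigma_1,\sigma_3\in\M_2$ the real Pauli matrices, define elements of $D$ by
\[
S=\cos\theta\otimes\sigma_3+\sin\theta\otimes\sigma_1,\qquad U=e^{i\theta}=\tfrac12(\sigma_3S+S\sigma_3)+\tfrac i2(\sigma_1S+S\sigma_1).
\]
Let $\Gamma_0\subseteq C(X)$ be the group of characters of $X$. For $l\in[s]$, let $\Gamma_l\subseteq\mathcal B(\ell^2X)$ be the group of translations in the $l$th coordinate. Let $\cQ=\{(1-S)/2\}$. Let $\cP$ consist of the projections $(1-w)/2$, where $w$ runs through $\sigma_1$, $\sigma_3$ and test lists for $\Gamma_0,\dots,\Gamma_s$. Then
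\begin{equation}\label{eq:hamsize}
|\cP|+|\cQ|\le15s^2,\qquad\rk\C(1,\cP),\ \rk\C(1,\cQ)\le2|X|,\qquad\rk D=2(m+M)|X|,
\end{equation}
where $|X|=2^{s^2}$.

\begin{prop}\label{prop:hamming}
The Hamming models have the following properties.
\begin{enumerate}
\item There is a system of type $\cp$ for $D$ with $\varphi\psi(1)=1$ and rank $2M|X|$, whose error on the generators tends to zero as $s\to\infty$.
\item There is an absolute constant $\eps_*>0$ with the following property. Suppose that $A\supseteq D$ and that, for every $y\in Y$, some trace $\tau$ on $A$ satisfies $\tau|_D\ge0.99\,\tr_y$. Then $r_{\nuc,d}(\cP\cup\cQ\cup\{1_D\},\eps_*)\ge m/|X|$ in $A$, for every $d$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\psi$ be restriction to $\zz/M\subseteq Y'$. Let $G_j=g(M\theta/2\pi-j)\in C(Y'\times X)$, with the argument read modulo $M$, and put $\varphi((z_j)_j)=\sum_jG_j(1\otimes z_j)G_j$. Both maps are ucp. Their composition fixes $\Gamma_0$, $\sigma_1$ and $\sigma_3$, and it moves $S$ by at most $2\pi/M$. For $w\in\Gamma_l$ with $l\ge1$, we have $\varphi\psi(w)=(\sum_jG_j\,wG_jw^*)w$. By \eqref{eq:cos} and the slow variation of $\theta$, this is within $O(M^2/s)$ of $w$.

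(ii) Write $e=1_D$, and take a system of type $(\nuc,d)$ with error at most $\eps\le1$ on the given set. Let $\psi_i,\varphi_i$ be the components of the maps on the blocks, and let $I$ index those blocks for which $\psi_i(e)\ne0$. For $i\in I$, let $\rho_i$ be the state on $D$ proportional to $\Tr\circ\psi_i$, and let $\mu_i$ be the probability measure that it induces on $X$. Let $\mu_{i,l}$ be the $l$th marginal of $\mu_i$. Put
\begin{align*}
H_i&=\{(l,z)\mid\mu_{i,l}(z)\le2/q\},\\
X_i&=\{x\mid(l,x_l)\notin H_i\text{ for more than $s/2$ values of }l\}.
\end{align*}
With $\delta_x\in C(X)$ the indicator function of $x$, define $c_i(x)=\rho_i(U^*\delta_x)$ for $x\notin X_i$, and $c_i(x)=0$ for $x\in X_i$. As $U$ commutes with $\delta_x$, we have $|c_i|\le\mu_i$, so $c_i$ is spread. By Lemma~\ref{lem:random}, it suffices to show that for each $y\in Y$ there is $i\in I$ with $\re c_i(u_y)\ge1/2$.

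Fix $y$ and the corresponding trace $\tau$. Define a cp map $\Theta\colon D^I\to A$ by $\Theta((z_i)_i)=\sum_i\varphi_i\psi_i(z_i)$. On the diagonal copy of $D$, it agrees with $\varphi\psi$. Because each $\varphi_i$ has order zero,
\[
\tau\Theta((z_i)_i)=\sum_i\lambda_i\rho_i(z_i)
\]
for some $\lambda_i\ge0$ with $\sum_i\lambda_i\le1+\eps$. The Stinespring construction gives a Hilbert $D^I$--$D$-bimodule with a vector $\xi$ such that $\langle z\xi b,\xi\rangle=\tau(\Theta(z)b)$. The functional $z\mapsto\tau\Theta(z)-\langle z\xi,\xi\rangle=\tau((1-e)\Theta(z)(1-e))$ is positive and has norm at most $\eps$.

For a generator $p$ and $w=e-2p$, we have
\[
\|w\xi-\xi w\|^2=2\tau(\varphi\psi(e)e)-2\re\tau(\varphi\psi(w)w^*)\le8\eps.
\]
Apply the property of test lists to the representations $\zeta\mapsto w\zeta w^*$ of $\Gamma_0,\dots,\Gamma_s$. A vector fixed by $\Gamma_0$ commutes with its span $C(X)$. Using also the formula for $U$, we obtain
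\begin{equation}\label{eq:central}
\|w\xi-\xi w\|=O(\sqrt\eps)\qquad\text{for all }w\in\Gamma_1\cup\dots\cup\Gamma_s\cup\{u_y,U\}.
\end{equation}

Let $w\in\Gamma_l$ with $l\ge1$. The vectors $\xi w$ and $\xi$ define the same functional on $D^I$, so \eqref{eq:central} gives $\sum_i\lambda_i\|\rho_i(w^*\cdot w)-\rho_i\|=O(\sqrt\eps)$. Averaging over $w\in\Gamma_l$ yields $\sum_i\lambda_i\|\mu_{i,l}-\nu\|_1=O(\sqrt\eps)$, where $\nu$ is the uniform measure on $G$. The set $\{z\mid(l,z)\notin H_i\}$ has $\mu_{i,l}$-measure at most $2\|\mu_{i,l}-\nu\|_1$. By Markov's inequality,
\[
\sum_i\lambda_i\mu_i(X_i)\le\frac4s\sum_{l=1}^s\sum_i\lambda_i\|\mu_{i,l}-\nu\|_1=O(\sqrt\eps).
\]
Together with \eqref{eq:central}, this shows that, up to errors $O(\sqrt\eps)$,
\[
\sum_i\lambda_ic_i(u_y)\approx\sum_i\lambda_i\rho_i(U^*u_y)\approx\langle u_y\xi,U\xi\rangle\approx\langle\xi u_y,\xi U\rangle\approx\tau(u_yU^*).
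\]
Finally, $\tr_y(u_yU^*)=1$, so $\re\tau(u_yU^*)\ge0.98$. If $\eps$ is below an absolute constant, then some $i$ has $\re c_i(u_y)\ge1/2$.
\end{proof}

\section{The stably finite case}\label{sect:finite}

We now write a whole sequence of models along the orbit of a single element, and then embed the resulting system in a simple $\C$-algebra.

\subsection{From models to automorphisms}

Let $(D_k,\cP_k,\cQ_k)$ be models, and let $n_k\to\infty$ be integers such that
\begin{equation}\label{eq:scale}
|\cP_k|+|\cQ_k|\le n_k^{2/3},\qquad\log\rk\C(1,\cP_k)+\log\rk\C(1,\cQ_k)=o(n_k^{1/4}).
\end{equation}
Put $L_k=4n_k+1$. After passing to a subsequence, we can choose strictly increasing integers $d_k\in[n_k^{1/4},2n_k^{1/4}]$ such that $2d_k+1$ is divisible by $L_1\cdots L_{k-1}$. We have $t_k:=2d_k(|\cP_k|+|\cQ_k|)=o(n_k)$, and we may assume that $t_k\le n_k/2$ for all $k$.

Let $B_k=C(\zz/L_k,D_k)$. Define $a_k\in B_k$ to take
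\begin{itemize}
\item the value $1$ at $0$ and at $d_k$,
\item the elements of $\cP_k$ as its values at $3d_k,5d_k,7d_k,\dots$,
\item the elements of $\cQ_k$ as its values at $n_k,n_k-2d_k,n_k-4d_k,\dots$,
\end{itemize}
and the value $0$ elsewhere. Distinct points of the support are at distance at least $d_k$, with equality only for the pair $\{0,d_k\}$. The positions of $\cP_k$ are at distance at least $n_k-t_k$ from those of $\cQ_k$.

Let $\beta$ be the automorphism of $\prod_kB_k$ given in each coordinate by $\beta(b)(z)=b(z+1)$. Put $a=(a_k)_k$, and let $E$ be the $\C$-algebra generated by $1$, $\bigoplus_kB_k$ and the $\beta^j(a)$, $j\in\zz$. We regard $\beta$ as an automorphism of $E$, and we identify $D_k$ with the functions in $B_k$ supported at $0$. For each $K$, we have an invariant decomposition $E=B_1\oplus\dots\oplus B_K\oplus E^{(K)}$.

\begin{lemma}\label{lem:coding}
The algebra $E$ is AF, and the following hold.
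\begin{enumerate}
\item The unit and the generators of $D_k$ are products of at most three of the elements $a,\beta(a),\dots,\beta^{n_k}(a)$.
\item Suppose that each $D_k$ has a system of type $\kappa$ and rank $R_k$ with $\varphi\psi(1)=1$, and that the errors on the generators tend to zero. Then
\[
\h_\kappa(\beta)\le h:=\limsup_k\frac{\log R_k}{n_k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $n'$ consecutive elements of the orbit of $a$. If $d_{K+1}\ge n'$, then their components in $E^{(K)}$ are pairwise orthogonal projections. This shows that $E$ is AF.

(i) We claim that $a\beta^{d_k}(a)=1_{D_k}$. This is clear in the coordinate $k$. The coordinates $k'>k$ vanish because $d_k<d_{k'}$. For $k'<k$, we have $d_k\equiv2n_{k'}\pmod{L_{k'}}$, which is not a difference of two points of $[0,n_{k'}]$, so these coordinates vanish too. Each generator is $1_{D_k}\beta^j(a)$ for some $0\le j\le n_k$.

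(ii) We may assume that $h<\infty$. It suffices to consider a finite set $\cF$ consisting of elements of $B_1\oplus\dots\oplus B_K$ and of products of at most $R$ of the elements $\beta^j(a)$, $|j|\le J$. Fix $0<\eps<1/2$. Increase $K$ so that, for $k>K$, the given systems have error at most $\eps$, and
\[
\log R_k\le(h+\eps)n_k,\qquad t_k\le\eps n_k,\qquad\rk\C(1,\cP_k),\ \rk\C(1,\cQ_k)\le e^{\eps d_k}.
\]
For large $n$, put $n'=n+2J$ and $\cG=\{\beta^j(a)\mid-J\le j<n+J\}$. Let $K'\ge K$ be the largest index with $d_{K'}<n'$. We build a system for $E$ one summand at a time. Note that a finite-dimensional unital subalgebra, with a conditional expectation onto it, is a system of every type.

On $B_1\oplus\dots\oplus B_K$, we use the identity. On $E^{(K')}$, we use the unital subalgebra generated by the components of $\cG$, which has rank at most $n'+1$. There remain the $L_k$ copies of $D_k$ in $B_k$ for $K<k\le K'$. In each copy, the components of $\cG$ lie in $\{0,1\}\cup\cP_k\cup\cQ_k$. If $n'\le n_k-t_k$, they lie in $\C(1,\cP_k)$ or in $\C(1,\cQ_k)$, and we use that subalgebra, which has rank at most $e^{\eps n'}$. Otherwise $n_k\le n'/(1-\eps)$, and we use the given system, which has rank at most $e^{(h+\eps)n'/(1-\eps)}$. Since $L_k\le5d_k^4$, the number of these copies is at most $5n'^5$.

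The direct sum is a system of type $\kappa$ with $\varphi\psi(1)=1$ and error at most $\eps$ on $\cG$. By Lemma~\ref{lem:words}, it has error $O(R\sqrt\eps)$ on $\bigcup_{j<n}\beta^j(\cF)$. Its rank grows with $n$ at exponential rate at most $(h+\eps)/(1-\eps)$. Now let $\eps\to0$.
\end{proof}

Part (i) will be used as follows. Suppose that $A\supseteq E$ is unital and that $\alpha$ is an automorphism of $A$ extending $\beta$. Let $\cF=\{1_A,a,a^2\}$. By Lemma~\ref{lem:words}, for each $\eps>0$ there is $\eps'>0$ such that, for every type $\kappa$ and every $k$, the ranks computed in $A$ satisfy
\begin{equation}\label{eq:transfer}
r_\kappa\Big(\bigcup_{j=0}^{n_k}\alpha^j(\cF),\eps'\Big)\ge r_\kappa(\cP_k\cup\cQ_k\cup\{1_{D_k}\},\eps).
\end{equation}

\subsection{Simple algebras}

Call a unital representation $\pi$ \emph{covariant} for an automorphism $\alpha_0$ if $\pi\circ\alpha_0=\Ad_w\circ\pi$ for some unitary $w$. Each $B_k$ has a faithful finite-dimensional covariant representation, so such representations separate the points of $E$. The next proposition is an equivariant version of Goodearl's construction \cite{Go92}.

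\begin{prop}\label{prop:Goodearl}
Let $\alpha_0$ be an automorphism of a separable, unital $\C$-algebra $A_0$ whose finite-dimensional covariant representations separate points. There is a simple, unital, infinite-dimensional inductive limit $A\supseteq A_0$ of matrix algebras over $A_0$, with an automorphism $\alpha$ extending $\alpha_0$, such that
\begin{enumerate}
\item $\h_\kappa(\alpha)\le\h_\kappa(\alpha_0)$ for every type $\kappa$;
\item for each trace $\tau_0$ on $A_0$, some trace $\tau$ on $A$ satisfies $\tau|_{A_0}\ge0.99\,\tau_0$;
\item $K_1(A)\ne0$ if $K_1(A_0)$ has an element of infinite order.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(\pi_j,w_j)_{j\ge1}$ list a countable separating family of covariant representations, each one infinitely often, and let $r_j=\dim\pi_j$. Choose $m_j$ with $\sum_jr_j/m_j\le0.01$. Define
\[
\iota_j\colon A_0\to\M_{m_j}(A_0),\qquad\iota_j(b)=\diag(b,\dots,b,\pi_j(b)\otimes1),
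\]
with $m_j-r_j$ copies of $b$. This map intertwines $\alpha_0$ with $\Ad_{\diag(1,w_j)}\otimes\alpha_0$. Let $A$ be the limit of the algebras $A_j=\M_{m_1}\otimes\dots\otimes\M_{m_j}\otimes A_0$ under the maps $\id\otimes\iota_{j+1}$. It carries an automorphism $\alpha$ that acts on each $A_j$ as $\Ad_{W_j}\otimes\alpha_0$ for a unitary matrix $W_j$. So (i) follows from Lemma~\ref{lem:perm}.

A nonzero element of $A_j$ eventually acquires a nonzero diagonal block with scalar entries, and is then full. Hence $A$ is simple. For (ii), the trace $\tr\otimes\tau_0$ on $A_j$ dominates $\prod_{i\le j}(1-r_i/m_i)\,\tau_0\ge0.99\,\tau_0$ on $A_0$, and we take a weak$^*$ limit point of state extensions of these traces. For (iii), note that $\iota_j$ acts on $K_1$ as multiplication by $m_j-r_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We take $A_0=C(\Omega)\oplus E_2\oplus E_3\oplus C(\mathbb T)$, with the identity automorphism on $C(\mathbb T)$ and with the other summands as follows.

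Let $\Omega$ be a zero-dimensional compact metrisable system with dense periodic points and topological entropy $h_1$. For instance, take a disjoint union of irreducible shifts of finite type whose entropies have supremum $h_1$, and compactify it by a fixed point. On $C(\Omega)$, we have $\h=\h_{\dr,0}=h_1$ by \cite[Theorem 4.4]{JN25}. The periodic orbits give a separating family of covariant representations.

Let $E_2$ be built from the Hamming models with $s\to\infty$, at the scales $n=s^{10}$. We take $m=\lceil e^{h_2n}\rceil$ if $h_2<\infty$, and $m=\lceil e^{n^2}\rceil$ otherwise. Condition \eqref{eq:scale} holds for large $s$ by \eqref{eq:hamsize}. Lemma~\ref{lem:coding}(ii), applied to the systems of Proposition~\ref{prop:hamming}(i) and then to the identity systems, shows that $\h=0$ and $\h_{\dr,0}\le h_2$ on $E_2$.

If $h_3=0$, we omit $E_3$. Otherwise, let $E_3$ be built from the tree models with $N\to\infty$. We take $n=\lceil N\log2/h_3\rceil$ if $h_3<\infty$, and $n=\lceil N^{0.9}\rceil$ otherwise. Condition \eqref{eq:scale} holds for large $N$ by \eqref{eq:treesize}. Lemma~\ref{lem:coding}(ii), applied to the systems of Proposition~\ref{prop:tree}(i) and then to the identity systems, shows that $\h_{\nuc,1}=0$ and $\h_{\dr,0}\le h_3$ on $E_3$.

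Let $(A,\alpha)$ be given by Proposition~\ref{prop:Goodearl}. Then $A$ satisfies the UCT and has decomposition rank at most one. It is not AF, because $K_1(A)\ne0$, so $\dim_\nuc(A)=\dr(A)=1$. It is $\Z$-stable by \cite{Wi12}, and is therefore classifiable. By Lemma~\ref{lem:perm}(ii), Proposition~\ref{prop:Goodearl}(i) and \eqref{eq:ineq},
\[
\h(\alpha)\le h_1,\qquad\h_{\nuc,1}(\alpha)\le h_2,\qquad\h_{\dr,1}(\alpha)\le h_3.
\]

For the reverse inequalities, monotonicity gives $\h(\alpha)\ge h_1$. Each Hamming model is a direct summand of $A_0$, so its traces $\tr_y$ extend to traces on $A_0$. By Proposition~\ref{prop:Goodearl}(ii), the hypothesis of Proposition~\ref{prop:hamming}(ii) holds in $A$. Combining Propositions~\ref{prop:hamming}(ii) and~\ref{prop:tree}(ii) with \eqref{eq:transfer}, we find that, for every $d$,
\[
\h_{\nuc,d}(\alpha)\ge\lim\frac{\log(m/|X|)}{n+1}=h_2,\qquad\h_{\dr,d}(\alpha)\ge\lim\frac{N\log2}{n+1}=h_3,
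\]
where the limits are taken along the models in $E_2$ and $E_3$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For the second statement, repeat the proof above with $A_0=C(\Omega)\oplus E_3$. The limit is a simple AF-algebra with $\h(\alpha)=h_1$ and $\hAF(\alpha)=\h_{\dr,0}(\alpha)=h_3$.

For the first statement, we must remove the surplus $K$-theory. Build $E$ from the tree models at the scales $n=\lceil N^{0.9}\rceil$, but add to $\cP$ the positive contraction $\sum_\ell(\ell/N)e_\ell$. This element and its square lie in $\C(\cP)$ and are fixed by the system of Proposition~\ref{prop:tree}(i). Lemma~\ref{lem:coding}(i) and \eqref{eq:transfer} are unaffected. In the proof of Lemma~\ref{lem:coding}(ii), the components of $\cG$ in $E^{(K')}$ are now orthogonal positive contractions. The unital algebra they generate has as its spectrum a closed subset of a star with $n'$ arms. A partition of unity on the star gives a unital system of type $(\dr,1)$ and rank $O(n'/\eps)$, with error at most $\eps$ on these elements and their squares. So the proof still gives $\h(\beta)\le\h_{\nuc,1}(\beta)=0$.

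Modulo $\bigoplus_kB_k$, the elements $\beta^j(a)$ are pairwise orthogonal and have spectrum $[0,1]$. The quotient of each $E^{(k)}$ by $\bigoplus_{k'>k}B_{k'}$ is therefore the unitisation of $\bigoplus_\zz C_0(0,1]$. Hence $E^{(k)}$ is type I, $K_1(E^{(k)})=0$, and $K_0(E^{(k)})$ is generated by $[1]$ and the groups $K_0(B_{k'})$, $k'>k$.

Let $\pi_k$ be a faithful covariant representation of $B_k$, of dimension $r_k$. Write the given UHF-algebra as $Q=\bigotimes_k\M_{m_k}$ with $m_k\ge2r_k$. Define equivariant unital embeddings
\[
E^{(k-1)}=B_k\oplus E^{(k)}\to\M_{m_k}(E^{(k)}),\qquad(b,x)\mapsto\diag(\pi_k(b),\dots,\pi_k(b),x,\dots,x),
\]
using at least one and at most $r_k$ copies of $x$. Let $(A,\alpha)$ be the limit of the algebras $A_k=\M_{m_1\cdots m_k}(E^{(k)})$, where $A_0=E$. As in Proposition~\ref{prop:Goodearl}, $A$ is simple and $\h(\alpha)=0$. It is also nuclear and satisfies the UCT.

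At most half of each connecting map depends on $x$. So restriction from $A_k$ to $A_{k-1}$ at least halves the norm distance between two traces, and $A$ has a unique trace. The scalar matrices form a unital copy of $Q$ in $A$, and $K_0(B_k)$ is mapped into the image of $K_0(Q)$ at stage $k$. Hence $K_0(Q)\to K_0(A)$ is surjective, and it is injective because of the trace. Also $K_1(A)=0$. Classifiable algebras are determined by their $K$-groups, the class of the unit, their traces and the pairing of these with $K_0$ \cite[Theorem A]{CGSTW23}. Therefore $A\otimes\Z\cong Q$.

Tensoring systems for $A$ with a fixed system for $\Z$ shows that $\h(\alpha\otimes\id)=0$. On the other hand, Proposition~\ref{prop:tree}(ii) and \eqref{eq:transfer} show that $\hAF(\alpha\otimes\id)=\h_{\dr,0}(\alpha\otimes\id)=\infty$.
\end{proof}

\begin{rmk}\label{rmk:variational}
It is asserted in \cite[Theorem A]{JN25} that $\h_\dr(\alpha)=\sup_\tau\mathrm{hqd}_\tau(\alpha)$ for non-AF classifiable algebras with finitely many extremal traces. Here $\mathrm{hqd}_\tau$ is the growth rate of the ranks of cpc maps into finite-dimensional algebras that are approximately multiplicative and approximately trace-preserving on orbit segments. This formula fails for $\alpha\otimes\id$ on $A\otimes C$, where $(A,\alpha)$ is the monotracial system just constructed and $C$ is an irrational rotation algebra.

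Indeed, $\h_\dr(\alpha\otimes\id)=\infty$ as above. For $k'>k$, a character of $E^{(k')}$ gives a $^*$-homomorphism $A_k\to\M_{m_1\cdots m_{k'}}$ that preserves the trace up to $2^{1+k-k'}$ in norm. Extend it to a ucp map on $A$, and tensor it with a quasidiagonal approximation of $C$. Since $A_k$ is invariant, this one map serves the entire orbit of a given finite subset of $A_k\odot C$. Hence $\mathrm{hqd}_\tau(\alpha\otimes\id)=0$. The difficulty in the proof in \cite{JN25} is that the finite set and the tolerance chosen there depend on the length $n$ of the orbit segment.
\end{rmk}

\section{The measure-theoretic case}\label{sect:measure}

For a finite set $\cF\subseteq\R$, let $r_\tau(\cF,\eps)$ be the least rank of a finite-dimensional unital subalgebra that contains $\cF$ up to $\eps$ in $\|\cdot\|_2$. The growth of $r_\tau$ along orbits defines $\ha_\tau$. The entropy $\hcpa_\tau$ is defined instead from systems of ucp maps with $\tau\varphi\psi=\tau$, the error again being measured in $\|\cdot\|_2$; see \cite{Vo95}. Conditional expectations show that $\hcpa_\tau\le\ha_\tau$.

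\begin{theorem}\label{thm:Connes}
For every $\eps>0$, there is $\delta>0$ with the following property. Let $\cU\subseteq\R$ be a finite set of unitaries, and let $\varphi\colon\M_N\to\R$ be ucp. Suppose that for each $u\in\cU$ there is a contraction $y_u\in\M_N$ with $\|\varphi(y_u)-u\|_2\le\delta$. Then $r_\tau(\cU,\eps)\le(|\cU|+1)N$.
\end{theorem}

We follow the plan of Haagerup's proof of Connes' theorem \cite{Ha85}, which first makes $\varphi$ trace-preserving and then assembles its Kraus operators into a unitary. The first step must now be done without much increase in rank, and the second with estimates independent of $|\cU|$. For the latter, we use Gaussian sums of the kind studied in \cite{HT99}.

\begin{proof}
We use a parameter $\gamma\in(0,1)$, which is chosen small in terms of $\eps$ before $\delta$ is chosen small in terms of $\gamma$.

\emph{Step 1: a trace-preserving map.} Replace $\varphi$ by $(1-\delta)\varphi+\delta\,\tr(\cdot)1$, so that $\tau\varphi=\Tr(h\,\cdot)$ with $h$ invertible. Each $y_u$ is the average of two unitaries, so we may assume that $y_u$ is unitary and that $\re\tau(u^*\varphi(y_u))\ge1-3\delta$.

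Fix $u$ and write $y=y_u$. In the Stinespring $\M_N$--$\R$-bimodule with $\langle z\xi b,\xi\rangle=\tau(\varphi(z)b)$, we have $\|y\xi-\xi u\|^2\le6\delta$. Comparing the states that these two vectors induce on $\M_N$ gives $\Tr|yhy^*-h|\le5\sqrt\delta$. In a basis with $h=\diag(h_1,\dots,h_N)$, the Powers--St{\o}rmer inequality yields
\begin{equation}\label{eq:PS}
\sum_{i,j}|y_{ij}|^2\,|h_i^{1/2}-h_j^{1/2}|^2\le5\sqrt\delta.
\end{equation}

For $t\in[0,1)$, group the indices $i$ according to the integer part of $t+\gamma^{-1}\log h_i$. Let $F_t\subseteq\M_N$ be the corresponding block diagonal algebra, which has rank $N$, and let $E_t$ be the compression onto it. If $|\log h_i-\log h_j|\le\gamma^2$, then $i$ and $j$ are separated for a set of $t$ of measure at most $\gamma$. Otherwise, $h_j\le16\gamma^{-4}|h_i^{1/2}-h_j^{1/2}|^2$. The Schwarz inequality and \eqref{eq:PS} now give
\[
\int_0^1\|\varphi(y-E_ty)\|_2^2\,dt\le\int_0^1\sum_{i,j\text{ separated}}|y_{ij}|^2h_j\,dt\le\gamma+80\gamma^{-4}\sqrt\delta\le2\gamma.
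\]
There are only finitely many distinct $F_t$. By Carath\'eodory's theorem in $\mathbb R^{\cU}$, we can replace the integral, for all $u$ at once, by a convex combination with weights $\lambda_l>0$ at no more than $|\cU|+1$ points $t_l$. Set
\[
F=\bigoplus_lF_{t_l},\qquad T_0((z_l)_l)=\sum_l\lambda_l\varphi(z_l),\qquad z_u=(E_{t_l}y_u)_l.
\]
Then $\rk F\le(|\cU|+1)N$ and $\|T_0(z_u)-\varphi(y_u)\|_2\le\sqrt{2\gamma}$.

On each block of $F$, the eigenvalues of $h$ differ by a factor of at most $e^\gamma$. Averaging them produces a faithful trace $\tau_F$ with $\tau T_0\le e^\gamma\tau_F$. The map
\[
T=e^{-\gamma}T_0+(\tau_F-e^{-\gamma}\tau T_0)(\cdot)1
\]
is ucp, satisfies $\tau T=\tau_F$, and is within $2\gamma$ of $T_0$. Thus
\[
\re\tau(u^*T(z_u))\ge1-\eta\quad(u\in\cU),\qquad\text{where }\eta=3\delta+\sqrt{2\gamma}+2\gamma.
\]

\emph{Step 2: Kraus operators.} Embed $F$ unitally in $\R$ so that $\tau|_F=\tau_F$. There are finitely many $a_i\in\R$ with $T(z)=\sum_ia_i^*za_i$ for $z\in F$. Indeed, on a block with matrix units $e_{jk}$, positivity of the Choi matrix lets us write $T(e_{jk})=\sum_lc_{lj}^*c_{lk}$. Choose finitely many $v_p\in\R$ with $\sum_pv_p^*e_{11}v_p=1$, and take the elements $\sum_ke_{k1}v_pc_{lk}$.

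We have $\sum_ia_i^*a_i=1$. Since $T$ preserves the trace, $b=\sum_ia_ia_i^*$ has conditional expectation $1$ onto $F$. We can replace $b$ by any convex combination of its conjugates by unitaries in $F'\cap\R$, without changing $T$, by replacing the $a_i$ with suitable multiples of their left translates. Average first over the centre of $F$, and then apply Dixmier's theorem to the matrix entries in each block. This shows that we may take $\|b-1\|$ to be as small as we wish. For any of these choices, expanding the squares gives
\begin{equation}\label{eq:related}
\sum_i\|z_ua_i-a_iu\|_2^2\le2\eta,\qquad\sum_i\|z_u^*a_i-a_iu^*\|_2^2\le2\eta\qquad(u\in\cU).
\end{equation}

\emph{Step 3: a unitary.} By \cite{Vo91b}, there are matrices $c_i\in\M_K$, for large $K$, whose joint $^*$-moments are as close as we wish to those of a free family of standard circular elements. Put $s=\sum_ia_i\otimes c_i\in\R\otimes\M_K$, and identify $\R$ with $\R\otimes1$.

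In the circular limit, the $p$th moment of $s^*s$ is a sum over the noncrossing pairings of $2p$ points. Each term is computed by nesting the cp maps $x\mapsto\sum_ia_i^*xa_i$ and $x\mapsto\sum_ia_ixa_i^*$, so it tends to $1$ as $\|b-1\|\to0$. The moments therefore approach the Catalan numbers, and the distribution of $|s|$ approaches the quarter-circle law, whose density is at most $2/\pi$. Put $t=\eta^{1/4}$. Choosing first the $a_i$ and then the $c_i$, we can arrange that the spectral projection of $|s|$ for $[0,t]$ has trace at most $t$. By \eqref{eq:related}, we can also arrange that
\[
\|z_us-su\|_2^2\le3\eta,\qquad\|z_u^*s-su^*\|_2^2\le3\eta\qquad(u\in\cU).
\]

Write $s=w|s|$ with $w$ unitary, and let $\chi(x)=\max\{-1,\min\{1,x/t\}\}$. For self-adjoint $S$ and any $Z$, we have $\|[Z,\chi(S)]\|_2\le t^{-1}\|[Z,S]\|_2$, since left and right multiplication by $S$ are commuting self-adjoint operators on $L^2$. Apply this to
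\[
S=\begin{pmatrix}0&s\\s^*&0\end{pmatrix},\qquad Z=\begin{pmatrix}z_u&0\\0&u\end{pmatrix}.
\]
The upper right entry gives $\|z_uw\chi(|s|)-w\chi(|s|)u\|_2\le t^{-1}\sqrt{6\eta}$. Since $\|1-\chi(|s|)\|_2\le\sqrt t$, we conclude that
\[
\|w^*z_uw-u\|_2\le\sqrt6\,\eta^{1/4}+2\eta^{1/8}<\eps/2\qquad(u\in\cU)
\]
if $\gamma$ and $\delta$ are small enough. Finally, $\R$ is an infinite tensor product of copies of $\M_K$, so some isomorphism $\R\otimes\M_K\to\R$ sends each $u\otimes1$ to within $\eps/2$ of $u$ in $\|\cdot\|_2$. The image of $w^*Fw$ is the required subalgebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Since the unitaries span $\R$, it suffices to consider finite sets $\cF$ of unitaries. Given $\eps>0$, take $\delta$ from Theorem~\ref{thm:Connes}. A system of ucp maps of rank $N$ with $\|\cdot\|_2$-error at most $\delta$ on $\cU=\bigcup_{j<n}\alpha^j(\cF)$ may be assumed to pass through $\M_N$. Taking $y_u=\psi(u)$, we get $r_\tau(\cU,\eps)\le(n|\cF|+1)N$. Hence $\ha_\tau(\alpha)\le\hcpa_\tau(\alpha)$.
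\end{proof}

\section{Open questions}\label{sect:questions}
\renewcommand{\labelenumi}{(\arabic{enumi})}

The following problems are not settled by our methods.

\begin{enumerate}
\item Does $\h_\nuc=\h$ hold on every non-AF classifiable $\C$-algebra with a unique trace? The obstruction in Proposition~\ref{prop:hamming} needs infinitely many extremal traces, and Theorem~\ref{thm:Connes} suggests that there is no tracial obstruction when the trace is unique. What is missing is a version of the operator $f$ in the proof of Theorem~\ref{thm:Kirchberg} whose normalised trace on its support is bounded below.
\item Does $\Z$ itself have an automorphism with $\h<\h_\dr$? Proposition~\ref{prop:tree} relies on the presence of projections.
\item Does Theorem~\ref{thm:D} extend to finite hyperfinite von Neumann algebras that are not factors?
\end{enumerate}

\end{document}
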